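\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newenvironment{remark}{\vspace{4pt}\noindent\textbf{Remark.}}{\qed\vspace{4pt}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\cN}{\mathcal{N}}
\numberwithin{equation}{section}

\begin{document}
\title[Hodge classes in Kummer towers]{Hodge classes in Kummer towers, and the Northcott property}
\author{Claude}
\date{Autonomous unpublished manuscript}

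\begin{abstract}
We prove the Northcott property for admissible normal functions in the tower $\C(t^{1/d})$. It holds for every polarized integral variation of Hodge structure of odd weight that has no fixed part in the tower. More precisely, the height of a non-zero integral Hodge class is bounded below by an exponential function of the rank of the Galois module that it generates. The variation need not come from geometry, and the classes need not be algebraic. The proof combines an average of the jumps of a Hodge bundle with a vector-valued form of Szeg\H{o}'s periodicity theorem.
\end{abstract}

\maketitle

\section{Introduction}
Let $U$ be a dense open subvariety of the complex torus $\Gm$, with coordinate $t$. For each integer $d>0$, we denote by $U(d)$ the cover of $U$ obtained by extracting a $d$-th root of $t$. Let $\V$ be a polarized integral variation of Hodge structure of weight $2p-1$ on $U$. We assume that $\V$ has no non-zero flat section on any $U(d)$.

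By a theorem of Zucker \cite{zucker}, the first intersection cohomology group of $\V$ on the compactification of $U(d)$ carries a polarized Hodge structure of weight $2p$. Up to torsion, its integral Hodge classes are the classes of admissible normal functions on $U(d)$. As $d$ varies, they form a group $\Hdg(\infty)$ with an action of the Galois group of the tower. Dividing the self-intersection of a class on $U(d)$ by $d$, and adjusting the sign, one gets a positive definite quadratic form
$$h:\Hdg(\infty)\rightarrow \R$$
which we call the \textit{height}. If $\V$ comes from an abelian variety $A$ over $\C(t)$, then $\Hdg(\infty)$ is the group $A(\C(t^{1/\infty}))$ modulo torsion, and $h$ is proportional to the N\'eron--Tate height.

The cohomology of $U(d)$ grows linearly with $d$, and one would like to know how much of the Mordell--Weil theorem survives in the limit. For elliptic curves, the growth of the rank was studied by Stiller \cite{stiller}, Fastenberg \cite{fastenberg}, Silverman \cite{silverman} and Ellenberg \cite{ellenberg}. For abelian varieties, finite generation in unramified abelian towers is treated in the recent preprint \cite{MW}. In these cases, Hodge classes are classes of divisors. For a general variation they are not known to be algebraic, or even to be preserved by the automorphisms of $\C$, so that arithmetic methods do not apply. We know of no general finiteness theorem for $\Hdg(\infty)$. The theorem of Cattani, Deligne and Kaplan \cite{CDK} on Hodge classes of bounded self-intersection concerns a single local system, and does not cover a sequence of Hodge structures of growing rank.

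In this paper we establish the Northcott property for $\Hdg(\infty)$, for every $\V$ as above. If $\alpha$ is a class in $\Hdg(\infty)$, we write $r(\alpha)$ for the rank of the group generated by its Galois conjugates. We prove that there is a constant $c>0$, depending only on $\V$, such that
\begin{equation}\label{eq-main}
h(\alpha)\geq c\cdot e^{c\cdot r(\alpha)}
\end{equation}
for all $\alpha\neq 0$. It follows that the whole tower carries only finitely many admissible normal functions of bounded height. It also follows that a Hodge class on which the Galois group acts through the characters of exact order $d$ has height at least $c\,e^{c\varphi(d)}$, with $\varphi$ the Euler function.

We do not prove that $\Hdg(\infty)$ is finitely generated. That stronger statement remains open for general variations, and for abelian varieties it implies (\ref{eq-main}). Our result is of interest for the variations that do not come from abelian varieties. An example is the variation on the vanishing cohomology of a pencil of threefolds with non-zero geometric genus.

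Let us describe the method. The periods of a Hodge class along the translates of a few fixed cycles form a periodic sequence of integer vectors. The Hodge condition forces the Fourier transform of this sequence, along certain arcs of the unit circle, into hyperplanes that vary analytically and do not depend on $d$. We find these arcs by averaging the degree of a Hodge bundle over all twists by $t^s$. The hyperplanes are given by Mellin transforms, and the irreducibility of a $\mathcal{D}$-module shows that they cannot contain a common polynomial vector. On the other hand, Minkowski's theorem provides integral polynomial vectors that are exponentially close to their normal directions. Each of these yields a linear recurrence for the periods, and we show that there are enough independent recurrences to bound $r(\alpha)$.

Several ingredients have classical models. A sequence of integers with a gap in its spectrum tends to be periodic: this goes back to Szeg\H{o} \cite{szego}, and was proved for stationary processes by Borichev, Sodin and Weiss \cite{BSW}. The construction of small integral polynomials by the geometry of numbers is due to Hilbert \cite{hilbert}. The relation between $\mathcal{D}$-modules on $\Gm$ and difference equations for Mellin transforms was developed by Loeser and Sabbah \cite{LS}.

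\bigskip
The paper is organized as follows. Section \ref{sec-prelim} fixes the notation and states the finiteness problem (Question \ref{question}). In Section \ref{sec-periods} we attach a sequence of periods to a cohomology class. Section \ref{sec-jumps} constructs the linear relations that these periods satisfy when the class is a Hodge class. Section \ref{sec-szego}, which uses no Hodge theory, contains the theorem on integer sequences (Theorem \ref{thm-szego}). In Section \ref{sec-main} we prove (\ref{eq-main}) and the Northcott property (Theorem \ref{thm-main}), and we apply the result to Lefschetz pencils.

\section{Preliminaries}\label{sec-prelim}
\subsection{Notation}
For $s\in\C$ we put $\e(s)=\exp(2\pi i s)$. The Euclidean norm of a vector $x\in\C^N$ is denoted by $|x|$, and $x\cdot y$ is the bilinear product $\sum x_iy_i$. If $u$ is a polynomial, or a vector of polynomials, then $\|u\|$ is the maximum of $|u|$ on the unit circle. The letter $C$ denotes a positive constant that depends only on the data fixed in the section at hand. Its value may change from line to line.

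We put
$$U(\infty)=\{z\in\C\,|\,\e(z)\in U\}.$$
This is an infinite cyclic cover of $U$, whose Galois group is generated by $\sigma:z\mapsto z+1$. Its quotient by $\sigma^d$ is $U(d)$. We write $t^s$ for the function $\e(sz)$ on $U(\infty)$.

The local system $\V$ is taken to be torsion-free, and we use the same letter for its pull-backs. Its local monodromy is quasi-unipotent \cite[4.5]{schmid}. Therefore our standing assumption is equivalent to
\begin{equation}\label{eq-nofixed}
H^0(U(\infty),\V)=0.
\end{equation}
Indeed, $\sigma$ acts on this group through the local monodromy at $0$, so some power of $\sigma$ has a non-zero fixed vector unless the group vanishes. The assumption costs nothing as far as rational Hodge classes are concerned: a direct summand that becomes constant in the tower has no first intersection cohomology on $\PP^1$, at any level.

\subsection{Hodge classes and their heights}\label{subsec-hodge}
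We denote by $H(d)$ the image of $H^1_c(U(d),\V_\Q)$ in $H^1(U(d),\V_\Q)$. It is the space of classes that vanish on a punctured disc around each point at infinity. We use the following results of Zucker \cite{zucker}.
\begin{enumerate}
\item The space $H(d)$ carries a Hodge structure of weight $2p$. It is polarized, up to sign, by the cup product $\cup$ combined with the polarization of $\V$.
\item Each class in $H(d)_\C$ has a harmonic representative that is square integrable for the Hodge metric. With the usual normalizations, its $L^2$-norm is the Hodge norm $\|\cdot\|_d$ of the class.
\item A square integrable holomorphic $1$-form with values in the Hodge bundle $F^a$ defines a class in $F^{a+1}H(d)_\C$.
\end{enumerate}
The $L^2$-norm of a $1$-form does not depend on the choice of a conformal metric on the curve.

If $d$ divides $d'$, then pull-back identifies $H(d)$ with the $\sigma^d$-invariant Hodge substructure of $H(d')$. It multiplies the square of the Hodge norm by $d'/d$. We write $H(\infty)$ for the union of the spaces $H(d)$.

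\begin{definition}
We denote by $\Hdg(\infty)$ the group of classes in $H(\infty)$ that have type $(p,p)$ and come from $H^1(U(d),\V)$ for some $d$. The height of a class $\alpha\in H(d)$ is
$$h(\alpha)=\|\alpha\|_d^2/d.$$
Its level is the smallest $d$ such that $\alpha\in H(d)$, and its rank $r(\alpha)$ is the dimension of $\Q[\sigma]\cdot\alpha$.
\end{definition}

For a Hodge class we have $\|\alpha\|_d^2=|\alpha\cup\alpha|$. We write $\alpha=\sum_q\alpha_q$ for the decomposition of $\alpha$ into complex classes with $\sigma^*\alpha_q=q\alpha_q$. Then $r(\alpha)$ is the number of roots of unity $q$ with $\alpha_q\neq0$.

\begin{lemma}\label{lem-lattice}
Every class in $\Hdg(\infty)$ has integral periods on $H_1(U(\infty),\V^\vee)$. For each $d$, the group $\Hdg(\infty)\cap H(d)$ is finitely generated.
\end{lemma}
\begin{proof}
The first assertion is clear. By (\ref{eq-nofixed}), the group $H_0(U(\infty),\V^\vee)$ is finite, say of order $m$. The exact sequence
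$$H_1(U(\infty),\V^\vee)\rightarrow H_1(U(d),\V^\vee)\rightarrow H_0(U(\infty),\V^\vee)$$
shows that for every $\alpha$ in $\Hdg(\infty)\cap H(d)$, the class $m\alpha$ has integral periods on $U(d)$.
\end{proof}

\subsection{The finiteness problem}
\begin{question}\label{question}
Does $\Hdg(\infty)$ contain only finitely many classes of height at most $B$, for every real number $B$? Is it even finitely generated?
\end{question}
\noindent We answer the first question in Theorem \ref{thm-main}. We leave the second one open.

\section{Periods on the infinite cyclic cover}\label{sec-periods}
For $q\in\C^*$, let $H^1[q]$ be the first cohomology group of the complex of $\V_\C$-valued forms $\eta$ on $U(\infty)$ with $\sigma^*\eta=q\eta$. It is the cohomology of $U$ with coefficients in a rank one twist of $\V_\C$. We denote by $IH[q]\subset H^1[q]$ the image of the corresponding cohomology with compact supports. Then
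$$H(d)_\C=\bigoplus_{q^d=1}IH[q],$$
and Poincar\'e duality gives a perfect pairing $\cup$ between $IH[q]$ and $IH[q^{-1}]$. Every cycle $\gamma$ in $H_1(U(\infty),\V^\vee)$ defines a linear form $\langle\,\cdot\,,\gamma\rangle$ on each $H^1[q]$.

\begin{lemma}\label{lem-cycles}
There exist cycles $\gamma_1,\ldots,\gamma_N$ in $H_1(U(\infty),\V^\vee)$, an $N\times N$ matrix $M(q)$ over $\Z[q^{\pm1}]$, and a finite set $\Sigma\subset\C^*$ with the following properties. For every $q\in\C^*\setminus\Sigma$, the map
$$\per:IH[q]\rightarrow\C^N:\alpha\mapsto(\langle\alpha,\gamma_i\rangle)_i$$
is an isomorphism and $M(q)$ is invertible. Moreover, for such $q$ and for $\alpha\in IH[q]$ and $\beta\in IH[q^{-1}]$, we have
$$\alpha\cup\beta=0\quad\Longleftrightarrow\quad \per(\alpha)\cdot M(q)\,\per(\beta)=0.$$
\end{lemma}
\begin{proof}
Replace $U$ by a compact triangulated surface with boundary, and put $R=\Q[q^{\pm1}]$. Twist $\V$ by the tautological rank one local system over $R$. Its absolute and relative cochains form finite complexes of free $R$-modules of finite rank, whose specializations compute $H^1[q]$ and its version with compact supports.

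After inverting a non-zero element of $R$, we obtain a ring $R'$ over which the cohomology modules of both complexes are free, as are the cokernels of the maps between them. These modules then commute with specialization. Thus the spaces $H^1[q]$ are the fibers of a free $R'$-module, and the spaces $IH[q]$ are the fibers of a direct summand $\mathcal{H}$. The dual of the first module is generated by $H_1(U(\infty),\V^\vee)$. Localizing further, we find cycles $\gamma_1,\ldots,\gamma_N$ that restrict to a basis of $\mathcal{H}^\vee$.

The cup product is defined on cochains over $R$. So in the coordinates $\per$, it is given by a matrix over $\Q(q)$, away from finitely many values of $q$. This matrix is invertible by Poincar\'e duality. We obtain $M(q)$ by clearing denominators.
\end{proof}

We fix these data. We enlarge $\Sigma$ so that it is stable under inversion and complex conjugation, and so that for $q\notin\Sigma$ the twisted local system has no cohomology on punctured discs around $0$ and $\infty$.

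\begin{definition}
The period sequence of a class $\alpha\in H(d)$ is the $d$-periodic sequence
$$a(n)=\per((\sigma^n)^*\alpha)=\sum_{q^d=1}\per(\alpha_q)\,q^n\qquad(n\in\Z).$$
\end{definition}

\begin{lemma}\label{lem-bound}
There is a constant $C$ such that, for all $d$ and all $\alpha\in H(d)$, the period sequence of $\alpha$ satisfies
$$\sum_{n=0}^{d-1}|a(n)|^2\leq C\,\|\alpha\|_d^2.$$
\end{lemma}
\begin{proof}
The Poincar\'e duals of the cycles $\gamma_i$ are represented by smooth closed forms supported in a compact subset $K$ of $U(\infty)$. By the Cauchy--Schwarz inequality, $|a(n)|$ is at most a constant times the $L^2$-norm of the harmonic representative of $\alpha$ on $\sigma^nK$. The fibers of the map
$$\coprod_{n=0}^{d-1}\sigma^nK\rightarrow U(d)$$
have the same cardinalities as the fibers of $K\rightarrow U$, and these are bounded.
\end{proof}

\section{Jumps and square integrable forms}\label{sec-jumps}
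By \cite[1.13]{deligne-fin}, the complex variation $\V_\C$ is a direct sum of complex subvariations whose underlying local systems are irreducible. In Sections \ref{subsec-average} and \ref{subsec-mellin}, we fix an irreducible subvariation $\W$. We denote by $\mathcal{W}$ the associated algebraic vector bundle with regular singular connection \cite{deligne-eq}. Let $E$ be the smallest non-zero step of its Hodge filtration.

\subsection{An average over the twists}\label{subsec-average}
We recall some facts on the growth of the Hodge metric; see \cite{schmid} and \cite{simpson}. Let $x$ be a point of $\PP^1\setminus U$, with local coordinate $y$. For $b\in\R$, the local sections of $E$ whose norm is $O(|y|^{b-\varepsilon})$ for all $\varepsilon>0$ form a lattice $E_x^b$. The union of the lattices $E^{b'}_x$ with $b'>b$ is denoted by $E_x^{>b}$. Let $\beta_{x,1},\ldots,\beta_{x,n}$ be the jumps of this filtration in $[0,1[$, counted with multiplicities, where $n$ is the rank of $E$. The same construction for $\mathcal{W}$ gives Deligne's lattices: the residue of the connection on $\mathcal{W}^b_x$ has its eigenvalues in $[b,b+1[$.

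Let $\overline{E}$ be the extension of $E$ to $\PP^1$ defined by the lattices $E^0_x$. The parabolic degree
$$\delta=\deg\overline{E}+\sum_{x,i}\beta_{x,i}$$
is the integral of the first Chern form of the Hodge metric on $E$. By Griffiths' curvature formula \cite{griffiths}, we have $\delta\geq0$, and $\delta=0$ only if $E$ is a flat subbundle. In that case $E=\mathcal{W}$ and $\W$ is unitary.

\begin{prop}\label{prop-form}
There exist a non-zero algebraic section $w$ of $E$ on $U$ and a non-empty open interval $I\subset\R$ such that $w\in E_x^{>-1}$ for all $x\in\Gm\setminus U$, and such that the form
$$\eta(s)=t^{-s}\,w\,\frac{dt}{t}$$
is square integrable over $U$ for every $s\in I$.
\end{prop}
\begin{proof}
For $s\in\R$, let $E(s)$ be the extension of $E$ to $\PP^1$ defined by $E_0^{>s}$ at $0$, by $E_\infty^{>-s}$ at $\infty$, and by $E_x^{>-1}$ at the points $x\in\Gm\setminus U$. Let $\mathcal{J}$ be the set of pairs $(x,i)$ with $x\in\Gm\setminus U$ and $\beta_{x,i}>0$. Then
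$$\deg E(s)=\deg\overline{E}+|\mathcal{J}|-\sum_{i=1}^n(\lfloor s-\beta_{0,i}\rfloor+1)-\sum_{i=1}^n(\lfloor -s-\beta_{\infty,i}\rfloor+1).$$
For every real $\beta$ we have
$$\int_0^1\lfloor s-\beta\rfloor ds=-\beta,\qquad \int_0^1\lfloor -s-\beta\rfloor ds=-1-\beta.$$
Since $\chi(\PP^1,E(s))=\deg E(s)+n$, we find
\begin{equation}\label{eq-average}
\int_0^1\chi(\PP^1,E(s))\,ds=\delta+\sum_{(x,i)\in\mathcal{J}}(1-\beta_{x,i}).
\end{equation}

The right hand side is strictly positive. This is clear if $\delta>0$. If $\delta=0$, then $E=\mathcal{W}$ and the local monodromies of $\W$ are semisimple. By (\ref{eq-nofixed}), they cannot all be trivial at the points of $\Gm\setminus U$. Hence $\mathcal{J}$ is non-empty.

It follows that $E(s_0)$ has a non-zero global section $w$ for some $s_0$. For some $\varepsilon>0$, the norm of $t^{-s_0}w$ is $O(|y|^{\varepsilon})$ at $0$ and $\infty$, and $O(|y|^{\varepsilon-1})$ at the other punctures. So $\eta(s)$ is square integrable for $|s-s_0|<\varepsilon$.
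\end{proof}

\subsection{Mellin transforms}\label{subsec-mellin}
For every $s\in\C$, the form $\eta(s)$ is a closed form on $U(\infty)$, and it defines a class in $H^1[\e(-s)]$.

\begin{prop}\label{prop-span}
Assume that $\e(s)\notin\Sigma$. Then the classes of the forms $\eta(s+j)$, $j\in\Z$, belong to $IH[\e(-s)]$, and they span the direct summand of this space that corresponds to $\W$.
\end{prop}
\begin{proof}
Let $x$ be a point of $\Gm\setminus U$. The residue of the connection on $\mathcal{W}^{>0}_x$ has strictly positive eigenvalues. Therefore the map
$$\nabla:\mathcal{W}_x^{>0}\rightarrow\mathcal{W}_x^{>-1}dy$$
is bijective on analytic germs, and $\eta(s+j)$ is exact near $x$. There is no local cohomology at $0$ and $\infty$, by the choice of $\Sigma$. This proves the first assertion.

Let $\iota:U\rightarrow\Gm$ be the inclusion, and let $\mathcal{M}$ be the $\mathcal{D}_{\Gm}$-submodule of $\iota_*\mathcal{W}$ generated by $w$. Since $\W$ is irreducible and $w\neq0$, the module $\mathcal{M}$ contains the minimal extension of $\mathcal{W}$. Under the Riemann--Hilbert correspondence, the minimal extension computes intersection cohomology on $\Gm$, and the same holds after twisting by $t^{-s}$ \cite[\S\S\,3.4, 7.2, 8.2]{HTT}. So every class in the $\W$-part of $IH[\e(-s)]$ is represented by a form $t^{-s}m\,dt/t$, with $m$ a global section of $\mathcal{M}$.

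Put $\theta=\nabla_{t\partial_t}$. The section $m$ is a $\C$-linear combination of sections $\theta^i(t^{-j}w)$ with $i\geq0$ and $j\in\Z$. For every section $m'$ of $\mathcal{M}$, the form
$$t^{-s}(\theta-s)m'\,\frac{dt}{t}=\nabla(t^{-s}m')$$
is exact. Hence $t^{-s}\theta^i(t^{-j}w)\,dt/t$ is cohomologous to $s^i\eta(s+j)$.
\end{proof}

\subsection{Relations between the periods of a Hodge class}
\begin{definition}\label{def-complete}
A complete system of constraints on $\C^N$ is a finite family of pairs $(P_k,I_k)$, where $P_k:\C\rightarrow\C^N$ is an entire function and $I_k\subset\R\setminus\frac12\Z$ is a compact interval of positive length on which $P_k$ does not vanish. We require that, for some $s_0\in\R$, the vectors
$$P_k(s_0+j),\qquad\overline{P_k(-s_0+j)}$$
span $\C^N$ when $k$ runs through all indices and $j$ runs through $\Z$.
\end{definition}

\begin{prop}\label{prop-constraints}
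There exists a complete system of constraints $(P_k,I_k)$ on $\C^N$ such that
$$\per(\alpha_{\e(s)})\cdot P_k(s)=0$$
for all $\alpha\in\Hdg(\infty)$, all $k$, and all $s\in I_k\cap\Q$.
\end{prop}
\begin{proof}
Since $\V$ has weight $2p-1$, the complex conjugate of a non-zero subvariation with $F^p=0$ has $F^p\neq0$. So we can find irreducible subvariations $\W_k$ with $F^p\neq0$ that span $\V_\C$ together with their conjugates. Let $\eta_k(s)$ be the forms given by Proposition \ref{prop-form} for $\W_k$, and put
$$P_k(s)=M(\e(s))\,\per(\eta_k(s)).$$
This function is entire, because the cycles $\gamma_i$ are compact.

Let $s_0$ be a real number with $\e(s_0)\notin\Sigma$. By Proposition \ref{prop-span}, the classes of $\eta_k(s_0+j)$ and $\overline{\eta_k(-s_0+j)}$ span $IH[\e(-s_0)]$. The cycles $\gamma_i$ and the coefficients of $M$ are real, so Lemma \ref{lem-cycles} gives the spanning condition of Definition \ref{def-complete}. We discard the indices $k$ for which $P_k$ is identically zero. For the others, we choose $I_k$ inside the interval of Proposition \ref{prop-form}, avoiding $\frac12\Z$, $\e^{-1}(\Sigma)$ and the zeros of $P_k$.

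Now take $\alpha\in\Hdg(\infty)$ and $s\in I_k\cap\Q$. Choose $d$ such that $\alpha\in H(d)$ and $ds\in\Z$. Then $\eta_k(s)$ is a square integrable holomorphic form on $U(d)$ with values in $F^p$. Its class lies in $F^{p+1}H(d)_\C$. Since $\alpha\in F^p$ and $H(d)$ has weight $2p$, we get $\alpha\cup\eta_k(s)=0$. The cup product is $\sigma$-invariant, so only the component $\alpha_{\e(s)}$ contributes to it. We conclude by Lemma \ref{lem-cycles}.
\end{proof}

\section{Integer sequences with a constrained spectrum}\label{sec-szego}
In this section, we fix an integer $N>0$ and a complete system of constraints $(P_k,I_k)$ on $\C^N$. All constants depend only on these data.

\begin{theorem}\label{thm-szego}
There is a constant $C$ with the following property. Let $d>0$ be an integer, and let
$$a(n)=\sum_{q^d=1}\widehat a(q)\,q^n$$
be a $d$-periodic sequence in $\Z^N$. Assume that $\widehat a(\e(s))\cdot P_k(s)=0$ for all $k$ and all $s\in I_k\cap\frac1d\Z$. Then
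$$\#\{q\,|\,\widehat a(q)\neq0\}\leq C\log\Big(2+\sum_{n=0}^{d-1}|a(n)|^2\Big).$$
\end{theorem}

\subsection{A lower bound}
\begin{lemma}\label{lem-harnack}
Let $B\subset\C$ be an open disc, $K\subset B$ a non-empty compact set, and $J\subset B\cap\R$ a compact interval of positive length. There is a constant $\kappa>0$ such that every holomorphic function $f$ on $B$ with $|f|\leq1$ satisfies
$$\int_J\log|f(s)|\,ds\geq\kappa\log\max_K|f|.$$
\end{lemma}
\begin{proof}
We may assume that $f\neq0$. Let $G\geq 0$ be the Green function of $B$. The function $-\log|f|$ is the sum of a non-negative harmonic function and of the functions $G(\cdot,\zeta)$, where $\zeta$ runs through the zeros of $f$. It is enough to find $\kappa$ such that $\int_J\psi\leq\kappa\,\psi(x)$ for all $x\in K$ and all summands $\psi$ of these two kinds.

Choose an open disc $B'$, relatively compact in $B$, that contains $J\cup K$. If $\psi$ is harmonic on $B'$, we apply Harnack's inequality. If $\psi=G(\cdot,\zeta)$ with $\zeta\in B'$, then $\int_J\psi$ is uniformly bounded above, and $\psi(x)$ is bounded below by a positive constant.
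\end{proof}

If $v$ is a vector of polynomials of degree at most $D$, with $D\geq1$, then $|v(\e(s))|\leq e^{CD}\|v\|$ on any fixed disc. Apply the lemma, with $K=[0,1]$, to a suitably scaled coordinate of $v(\e(s))$. For each fixed interval $J$, we recover the familiar inequality
\begin{equation}\label{eq-remez}
\max_{s\in J}|v(\e(s))|\geq e^{-CD}\|v\|.
\end{equation}

\begin{prop}\label{prop-lower}
There is a constant $C_1$ such that, for every $D\geq1$ and every non-zero $v\in\R[q]^N$ of degree at most $D$, there exists an index $k$ with
$$\frac1{|I_k|}\int_{I_k}\log|v(\e(s))\cdot P_k(s)|\,ds\geq\log\|v\|-C_1D.$$
\end{prop}
\begin{proof}
We may assume that $\|v\|=1$. Put $f_k(s)=v(\e(s))\cdot P_k(s)$. For real $s$ and integral $j$, we have
$$v(\e(s))\cdot P_k(s+j)=f_k(s+j),\qquad v(\e(s))\cdot\overline{P_k(-s+j)}=\overline{f_k(-s+j)}.$$
Choose a basis among the vectors in Definition \ref{def-complete}. It remains a basis when $s_0$ is replaced by any point of a small compact interval $J$ around $s_0$. Hence there is a compact set $K\subset\R$, independent of $v$, such that
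$$\max_{s\in J}|v(\e(s))|\leq C\max_k\max_K|f_k|.$$
By (\ref{eq-remez}), we have $\max_K|f_k|\geq e^{-CD}$ for some $k$. On a fixed disc $B$ that contains $K$ and all the intervals $I_k$, we have $|f_k|\leq e^{CD}$. Now apply Lemma \ref{lem-harnack} to $e^{-CD}f_k$ and the interval $I_k$.
\end{proof}

\subsection{Auxiliary polynomials}
Put $X_k=\e(I_k)\cup\e(-I_k)$. This is a union of two disjoint closed arcs of the unit circle. For $u\in\R[q]^N$, let $\cN_k(u)$ be the larger of the two numbers
$$\sup_{|q|=1,\ q\notin X_k}|u(q)|\qquad\mbox{and}\qquad\max_{s\in I_k}\ \mathrm{dist}\big(u(\e(s)),\,\C P_k(s)\big).$$
Then $\cN_k$ is a seminorm. It satisfies $\cN_k(u)\leq\|u\|$, and $\cN_k(gu)\leq\|g\|\,\cN_k(u)$ for all $g\in\R[q]$.

\begin{prop}\label{prop-aux}
There are constants $c_1>0$ and $D_0\geq1$ with the following property. For every $k$ and every integer $D\geq D_0$, there exists a non-zero $u\in\Z[q]^N$ of degree at most $D$ such that $\cN_k(u)\leq e^{-c_1D}$.
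\end{prop}
\begin{proof}
We fix $k$ and drop it from the notation. Let $\Phi$ be the holomorphic function near $X$ defined by $\Phi(\e(s))=P(s)$ for $s$ near $I$, and by $\Phi(\overline q)=\overline{\Phi(q)}$. The complement of $X$ in $\C$ is connected. By the Bernstein--Walsh theorem \cite[\S\,6.3]{ransford}, there is an integer $\lambda_1$ such that for all large $n$ we can find $A_n\in\C[q]^N$ with
$$\deg A_n\leq\lambda_1n,\qquad |A_n-\Phi|\leq e^{-n}\ \mbox{ on }X.$$
Replacing the coefficients of $A_n$ by their real parts, we may assume that $A_n\in\R[q]^N$. By (\ref{eq-remez}), we have $\|A_n\|\leq e^{\lambda_2n}$ for some constant $\lambda_2>0$.

Fix a compact interval $I'$ of positive length in the interior of $I$. By Weierstrass approximation, there is a polynomial $g\in\R[q]$ such that $\|g\|\leq1$, such that $|g|\leq e^{-\lambda_2-1}$ on the part of the unit circle outside $X$, and such that $|g|\geq e^{-1/4}$ on $\e(I')$. One may take a real even trigonometric polynomial, multiplied by a power of $q$. Put $B_n=g^nA_n$. Since $P$ does not vanish on $I$, there is a constant $\lambda_3$ such that, for large $n$,
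$$\deg B_n\leq\lambda_3n,\qquad\cN(B_n)\leq e^{-n},\qquad|B_n|\geq e^{-n/3}\ \mbox{ on }\e(I').$$

By (\ref{eq-remez}), there is a constant $\nu\in\,]0,1]$ such that, for large $n$, every $f\in\R[q]$ of degree at most $\nu n$ satisfies $\max_{\e(I')}|f|\geq e^{-n/6}\|f\|$. For such $f$ we get
$$\cN(fB_n)\leq e^{-n}\|f\|\leq e^{-n/2}\|fB_n\|.$$

Now take $n=\lfloor D/(\lambda_3+1)\rfloor$. Let $\mathcal{P}$ be the space of vectors in $\R[q]^N$ of degree at most $D$, with the Euclidean norm on the coefficients. Its dimension is $m=N(D+1)$. The vectors $fB_n$ form a subspace $L$ of $\mathcal{P}$ of dimension at least $\nu n$. A unit vector $u$ of $\mathcal{P}$ satisfies $\cN(u)\leq\sqrt{D+1}$, and a unit vector of $L$ satisfies $\cN(u)\leq e^{-n/2}\sqrt{D+1}$. Using an orthonormal basis of $\mathcal{P}$ that extends one of $L$, we see that the symmetric convex set $\{\cN\leq\varepsilon\}$ contains a box of volume at least
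$$\left(\frac{2\varepsilon}{m\sqrt{D+1}}\right)^{m}e^{\nu n^2/2}.$$
If $c_1>0$ is small enough and $\varepsilon=e^{-c_1D}$, then this exceeds $2^m$ for all large $D$. The result follows from Minkowski's theorem.
\end{proof}

\begin{prop}\label{prop-indep}
There is a constant $\Lambda$ such that, for every integer $D\geq D_0$, there exist $u_1,\ldots,u_N\in\Z[q]^N$ of degree at most $\Lambda D$ that are linearly independent over $\Q(q)$ and satisfy
$$\min_k\cN_k(u_i)\leq e^{-c_1D}\qquad(i=1,\ldots,N).$$
\end{prop}
\begin{proof}
Proposition \ref{prop-aux} gives $u_1$, of degree at most $D$. Suppose that we have constructed $u_1,\ldots,u_i$, with $i<N$, of degree at most $D'$, where $D'\geq D$ is an integer. It suffices to construct $u_{i+1}$ of degree at most $\lambda D'$, for an integer $\lambda\geq1$ that depends only on the system of constraints.

By Cramer's rule, there is a non-zero $v\in\Z[q]^N$ of degree at most $ND'$ with
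$$v\cdot u_1=\cdots=v\cdot u_i=0.$$
Let $k$ be the index that Proposition \ref{prop-lower} associates to $v$. Put $\varepsilon=e^{-c_1\lambda D'}$. By Proposition \ref{prop-aux}, there is a non-zero $u\in\Z[q]^N$ of degree at most $\lambda D'$ with $\cN_k(u)\leq\varepsilon$. We claim that $v\cdot u\neq0$ if $\lambda$ is large enough. Then we can take $u_{i+1}=u$.

Assume that $v\cdot u=0$. For $s\in I_k$, evaluate $u$ and $v$ at $\e(s)$, and write $u=\mu P_k(s)+\rho$ with $\mu\in\C$ and $|\rho|\leq\varepsilon$. Then $|\mu|\,|v\cdot P_k(s)|\leq\varepsilon\|v\|$, and therefore
\begin{equation}\label{eq-product}
|u(\e(s))|\ |v(\e(s))\cdot P_k(s)|\leq2\varepsilon\,\|v\|\,|P_k(s)|.
\end{equation}
Some coordinate of $u$ is a non-zero polynomial with integer coefficients. So Jensen's formula gives
$$\int_0^1\log|u(\e(s))|\,ds\geq0.$$
The integrand is even and $1$-periodic, and it is negative when $\e(s)\notin X_k$. Hence its integral over $I_k$ is non-negative. Taking logarithms in (\ref{eq-product}) and integrating, we obtain
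$$\frac1{|I_k|}\int_{I_k}\log|v(\e(s))\cdot P_k(s)|\,ds\leq\log\|v\|-c_1\lambda D'+C.$$
By the choice of $k$, the left hand side is at least $\log\|v\|-C_1ND'$. This is impossible when $c_1\lambda>C_1N+C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-szego}}
Put $S=\sum_{n=0}^{d-1}|a(n)|^2$. Let $D$ be the smallest integer such that $D\geq D_0$ and $e^{-2c_1D}S<1$. Then $D\leq C\log(2+S)$.

Let $u=\sum_jx_jq^j$, with $x_j\in\Z^N$, be one of the vectors $u_i$ from Proposition \ref{prop-indep}. Choose $k$ with $\cN_k(u)\leq e^{-c_1D}$. For every $d$-th root of unity $q$, we have
$$|u(q)\cdot\widehat a(q)|\leq e^{-c_1D}|\widehat a(q)|.$$
If $q\notin X_k$, this is immediate. If $q\in\e(I_k)$, it follows from the constraint on $\widehat a(q)$. The case $q\in\e(-I_k)$ follows by complex conjugation.

Consider the sequence of integers
$$b(n)=\sum_jx_j\cdot a(n+j)=\sum_{q^d=1}\big(u(q)\cdot\widehat a(q)\big)q^n.$$
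By Parseval's identity,
$$\sum_{n=0}^{d-1}b(n)^2\leq e^{-2c_1D}S<1.$$
Hence $b=0$. This means that $u_i(q)\cdot\widehat a(q)=0$ for all $i$ and all $d$-th roots of unity $q$. Thus every $q$ with $\widehat a(q)\neq0$ is a root of the non-zero polynomial $\det(u_1,\ldots,u_N)$, whose degree is at most $N\Lambda D$. \qed

\section{The height of a Hodge class}\label{sec-main}
\subsection{Proof of the Northcott property}
\begin{theorem}[Northcott property in Kummer towers]\label{thm-main}
Let $U$ be a dense open subvariety of $\Gm$, and let $\V$ be a polarized integral variation of Hodge structure of weight $2p-1$ on $U$. Assume that $H^0(U(d),\V)=0$ for all $d$.
\begin{enumerate}
\item There is a constant $c>0$ such that every non-zero class $\alpha\in\Hdg(\infty)$ satisfies
$$h(\alpha)\geq c\cdot e^{c\cdot r(\alpha)}.$$
\item For every real number $B$, there are only finitely many classes $\alpha\in\Hdg(\infty)$ with $h(\alpha)\leq B$.
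\end{enumerate}
\end{theorem}
\begin{proof}
Let $\alpha$ be a non-zero class in $\Hdg(\infty)$, of level $d$ and rank $r$. By Lemma \ref{lem-lattice}, its period sequence takes values in $\Z^N$. Its Fourier coefficients are the vectors $\per(\alpha_q)$, and they satisfy the constraints of Proposition \ref{prop-constraints}. If $q\notin\Sigma$ and $\alpha_q\neq0$, then $\per(\alpha_q)\neq0$. So Theorem \ref{thm-szego} and Lemma \ref{lem-bound} give a constant $C_2$, depending only on $\V$, such that
\begin{equation}\label{eq-rank}
r\leq C_2\log\big(2+d\cdot h(\alpha)\big).
\end{equation}
Here we have absorbed $|\Sigma|$ into $C_2$. If $N=0$, then $r\leq|\Sigma|$ and (\ref{eq-rank}) holds as well.

Next, we bound the level in terms of the rank. Let $\mathcal{O}$ be the set of orders of the roots of unity $q$ with $\alpha_q\neq0$. Since $\alpha$ is a rational class, we have $r=\sum_{m\in\mathcal{O}}\varphi(m)$. The level $d$ is the least common multiple of the elements of $\mathcal{O}$. The inequality $\log m\leq\varphi(m)/(2C_2)$ holds for all but finitely many $m$. Hence there is a constant $C_3$ with
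\begin{equation}\label{eq-level}
\log d\leq\sum_{m\in\mathcal{O}}\log m\leq\frac{r}{2C_2}+C_3.
\end{equation}

If $r\geq C_2\log4$, then (\ref{eq-rank}) and (\ref{eq-level}) give
$$h(\alpha)\geq\tfrac12\,e^{-C_3}e^{r/(2C_2)}.$$
By (\ref{eq-level}), the classes of bounded rank have bounded level, so they lie in a single space $H(d_0)$. By Lemma \ref{lem-lattice}, they lie in a finitely generated subgroup of $H(d_0)$, on whose real span $h$ is positive definite. In particular, the heights of the non-zero classes of rank less than $C_2\log4$ have a positive lower bound. This proves (1).

By (1), classes of bounded height have bounded rank. So the same argument proves (2).
\end{proof}

Let $NF(d)$ be the group of admissible normal functions on $U(d)$ with values in the family of intermediate Jacobians of $\V$ \cite{saito}, and let $NF(\infty)$ be the union of these groups. The height of a normal function is, by definition, the height of its cohomology class.

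\begin{cor}
For every real number $B$, there are only finitely many elements of $NF(\infty)$ of height at most $B$.
\end{cor}
\begin{proof}
Since $\V$ has no fixed part on $U(d)$, the class map from $NF(d)$ to $H^1(U(d),\V)$ is injective. The rational classes in its image are Hodge classes in the lowest weight part $H(d)$; see \cite{zucker} and \cite{saito}. The torsion subgroup of $H^1(U(d),\V)$ is $H^0(U(d),\V\otimes\Q/\Z)$. It is contained in the group $H^0(U(\infty),\V\otimes\Q/\Z)$, which is finite by (\ref{eq-nofixed}). Thus the map $NF(\infty)\rightarrow\Hdg(\infty)$ has finite kernel.
\end{proof}

\begin{remark}
Theorem \ref{thm-main} also covers the tower obtained by extracting roots of a non-constant function $f$ on an arbitrary smooth complex curve. After removing finitely many points, $f$ is a finite \'etale morphism onto an open subvariety of $\Gm$. It then suffices to apply the theorem to the direct image of the variation under $f$.
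\end{remark}

\subsection{Lefschetz pencils}
We end with a geometric example. Let $f:X\rightarrow\PP^1$ be the total space of a Lefschetz pencil on a smooth projective complex variety of dimension $2p$. Assume that the vanishing cycles are non-zero in rational homology, and that $f$ is smooth over $0$ and $\infty$. Let $X(d)$ be the pull-back of $X$ by the $d$-th power map on $\PP^1$. It is a smooth projective variety with an automorphism $\sigma$ of order $d$. We denote by $\Phi_d$ the $d$-th cyclotomic polynomial.

\begin{prop}
There is a constant $c>0$ with the following property. If $d>1$, and $\xi\in H^{2p}(X(d),\Z)$ is a non-torsion Hodge class with $\Phi_d(\sigma^*)\xi=0$, then
$$|\xi\cup\xi|\geq c\cdot e^{c\cdot\varphi(d)}.$$
\end{prop}
\begin{proof}
Let $U$ be the complement in $\Gm$ of the critical values of $f$, and let $\V$ be the vanishing cohomology of the fibers, modulo torsion. The loops around the critical values generate the monodromy group and lift to $U(\infty)$. So (\ref{eq-nofixed}) follows from the hard Lefschetz theorem.

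By Picard--Lefschetz theory \cite[\S\,4]{deligne-weil}, the sheaves $R^if_*\Q$ are constant for $i\neq2p-1$. The sheaf $R^{2p-1}f_*\Q$ is the sum of a constant sheaf and the direct image of $\V_\Q$. The same description holds for $X(d)$, and $\sigma$ acts trivially on the cohomology of the constant sheaves. So the Leray spectral sequence identifies the non-invariant part of $H^{2p}(X(d),\Q)$ with the non-invariant part of $H(d)$. This identification respects the Hodge structures \cite{zucker} and, up to sign, the cup products.

Let $\alpha$ be the image of $\xi$ in $H(d)$. It is a Hodge class of rank $\varphi(d)$. The restriction of $\xi$ to a smooth fiber is torsion. Let $m_1>0$ be an integer that kills the torsion in the cohomology of such a fiber. Then $m_1\xi$ defines a class in $H^1(U(d),R^{2p-1}f_*\Z)$. Let $m_2$ be a denominator for the projection onto the vanishing cohomology. The integer $m=m_1m_2$ does not depend on $d$, and $m\alpha$ belongs to $\Hdg(\infty)$. Since $m^2|\xi\cup\xi|=d\cdot h(m\alpha)$, the result follows from Theorem \ref{thm-main}.
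\end{proof}

\begin{thebibliography}{10}

\bibitem{MW}
Mordell--Weil groups over unramified abelian extensions of function fields.
\newblock {\em preprint}, arXiv:2612.22835, 2026.

\bibitem{BSW}
A.~Borichev, M.~Sodin, and B.~Weiss.
\newblock Spectra of stationary processes on $\Z$.
\newblock In {\em 50 years with Hardy spaces}, volume 261 of {\em Oper. Theory Adv. Appl.}, pages 141--157. Birkh\"auser, 2018.

\bibitem{CDK}
E.~Cattani, P.~Deligne, and A.~Kaplan.
\newblock On the locus of Hodge classes.
\newblock {\em J. Amer. Math. Soc.}, 8:483--506, 1995.

\bibitem{deligne-eq}
P.~Deligne.
\newblock {\em \'Equations diff\'erentielles \`a points singuliers r\'eguliers}, volume 163 of {\em Lecture Notes in Mathematics}.
\newblock Springer-Verlag, 1970.

\bibitem{deligne-weil}
P.~Deligne.
\newblock La conjecture de Weil. I.
\newblock {\em Publ. Math. IH\'ES}, 43:273--307, 1974.

\bibitem{deligne-fin}
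P.~Deligne.
\newblock Un th\'eor\`eme de finitude pour la monodromie.
\newblock In {\em Discrete groups in geometry and analysis}, volume~67 of {\em Progr. Math.}, pages 1--19. Birkh\"auser, 1987.

\bibitem{ellenberg}
J.~S. Ellenberg.
\newblock Selmer groups and Mordell--Weil groups of elliptic curves over towers of function fields.
\newblock {\em Compos. Math.}, 142:1215--1230, 2006.

\bibitem{fastenberg}
L.~A. Fastenberg.
\newblock Mordell--Weil groups in procyclic extensions of a function field.
\newblock {\em Duke Math. J.}, 89:217--224, 1997.

\bibitem{griffiths}
P.~A. Griffiths.
\newblock Periods of integrals on algebraic manifolds, III.
\newblock {\em Publ. Math. IH\'ES}, 38:125--180, 1970.

\bibitem{hilbert}
D.~Hilbert.
\newblock Ein Beitrag zur Theorie des Legendre'schen Polynoms.
\newblock {\em Acta Math.}, 18:155--159, 1894.

\bibitem{HTT}
R.~Hotta, K.~Takeuchi, and T.~Tanisaki.
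\newblock {\em $D$-modules, perverse sheaves, and representation theory}, volume 236 of {\em Progr. Math.}
\newblock Birkh\"auser, 2008.

\bibitem{LS}
F.~Loeser and C.~Sabbah.
\newblock \'Equations aux diff\'erences finies et d\'eterminants d'int\'egrales de fonctions multiformes.
\newblock {\em Comment. Math. Helv.}, 66:458--503, 1991.

\bibitem{ransford}
T.~Ransford.
\newblock {\em Potential theory in the complex plane}.
\newblock Cambridge University Press, 1995.

\bibitem{saito}
M.~Saito.
\newblock Admissible normal functions.
\newblock {\em J. Algebraic Geom.}, 5:235--276, 1996.

\bibitem{schmid}
W.~Schmid.
\newblock Variation of Hodge structure: the singularities of the period mapping.
\newblock {\em Invent. Math.}, 22:211--319, 1973.

\bibitem{silverman}
J.~H. Silverman.
\newblock A bound for the Mordell--Weil rank of an elliptic surface after a cyclic base extension.
\newblock {\em J. Algebraic Geom.}, 9:301--308, 2000.

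\bibitem{simpson}
C.~T. Simpson.
\newblock Harmonic bundles on noncompact curves.
\newblock {\em J. Amer. Math. Soc.}, 3:713--770, 1990.

\bibitem{stiller}
P.~F. Stiller.
\newblock The Picard numbers of elliptic surfaces with many symmetries.
\newblock {\em Pacific J. Math.}, 128:157--189, 1987.

\bibitem{szego}
G.~Szeg\H{o}.
\newblock \"Uber Potenzreihen mit endlich vielen verschiedenen Koeffizienten.
\newblock {\em Sitzungsber. Preuss. Akad. Wiss.}, pages 88--91, 1922.

\bibitem{zucker}
S.~Zucker.
\newblock Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric.
\newblock {\em Ann. of Math.}, 109:415--476, 1979.

\end{thebibliography}
\end{document}
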